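\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\RR{\mathbb R}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\FF{\mathbb F}
\def\EE{\mathbb E}
\def\MM{\mathcal M}
\def\NN{\mathcal N}
\def\into{\longrightarrow}
\DeclareMathOperator{\ord}{ord}

\title{Separating the $p$-adic fields by their incidence graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} For each prime $p$, no graph definable in an o-minimal structure, or in
$\QQ_q$ with $q \neq p$, contains the point-line incidence graphs of all the rings
$\ZZ/p^n$ as induced subgraphs. Hence, none of these structures locally trace
defines~$\QQ_p$. \end{abstract}

\maketitle

A {\bf graph} will always be bipartite, that is, a triple $H = (X,Y,E)$ with
$E \subseteq X \times Y$. It is {\bf definable} in a structure if $X$, $Y$ and $E$ are, and
it is {\bf semialgebraic} if it is definable in the real field. We say that $H$
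{\bf embeds} the graph $(X',Y',E')$ if there are $f : X' \into X$ and $g : Y' \into Y$ such
that
$$
\langle x,y \rangle \in E' \Longleftrightarrow \langle f(x),g(y) \rangle \in E .
$$
No regularity is asked of $f$ and $g$. The examples that concern us are the
{\bf incidence graphs} $I(R)$ of commutative rings $R$. On one side of $I(R)$ are the
{\bf points} $\langle x_0,x_1 \rangle \in R^2$, on the other are the {\bf lines}
$\langle \alpha,\beta \rangle \in R^2$, and there is an edge when
$$
x_1 = \alpha x_0 + \beta .
$$

If $F$ is a field of characteristic $0$, then the semialgebraic graph $I(\CC)$ embeds every
finite induced subgraph of $I(F)$. Finite fields behave differently. Alon, Pach, Pinchasi,
Radoi\v{c}i\'c and Sharir \cite{apprs} proved that semialgebraic graphs have the strong
Erd\H{o}s-Hajnal property. Basu \cite{basu} extended this to o-minimal expansions of fields.
Chernikov and Starchenko \cite{cs} extended it to all distal structures and observed that it
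rules out the incidence graphs of large finite fields.

That test cannot rule out the rings $\ZZ/p^n$ for a fixed prime $p$. Their incidence graphs
are all embedded by the graph $H_p$ between $\QQ_p^2$ and $\QQ_p^3$ given by
$$
\ord(x_1 - \alpha x_0 - \beta) \geq \ord(\gamma),
$$
and $\QQ_p$ is itself distal. Bays and Martin \cite{bm} showed that incidence over
$\FF_p(t)$ is distal too. So it is conceivable that every class of finite graphs that lives
in a $p$-adic definable graph also lives in a real one, perhaps of much higher dimension.

In model theory, such comparisons are made using Walsberg's notions of trace definability
and local trace definability, which he has used to sort many of the familiar tame theories
\cite{w0}, \cite{w1}, \cite{w2}. For the completions of $\QQ$, they lead to the following
problem, of which we know no earlier solution for any $p$. {\em Is $\QQ_p$ trace definable
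in a real closed field, or in a $q$-adically closed field with $q \neq p$?}

Both answers are negative, even for local trace definability and even with all o-minimal
structures allowed (Corollary~4.5). The single graph $H_p$ is the obstruction. We prove
(Corollary~4.3) that {\em a graph definable in an o-minimal structure, or in $\QQ_q$ with
$q \neq p$, embeds $I(\ZZ/p^n)$ for only finitely many $n$}, and that Boolean combinations of
such graphs do no better. The same proof determines exactly which fields have semialgebraic
incidence graphs (Corollary~4.7).

There is also a consequence for sign-rank. It was shown in \cite{hhptz} that the three
classical lower bound methods give only constants for matrices that always have large
monochromatic rectangles, and explicit such matrices of unbounded sign-rank are asked for in
\cite[Problem~11]{hh}. The incidence matrices modulo $2^n$ are of this kind. More strongly,
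they are not Boolean combinations of boundedly many matrices of bounded sign-rank
(Corollary~4.8).

The plan of the proof resembles that of Schmerl's compactness theorem for algebraic hypergraphs
\cite[Theorem~3.1]{sch}. Schmerl starts with arbitrary embeddings of larger and larger finite
configurations. By compactness and by homogenizing on product grids, he trades them for one
well-behaved object in an elementary extension, which can then be examined coordinate by
coordinate. His object is a semialgebraic immersion. Ours is a measure together with an
automorphism that preserves it and moves a definable set with period $p$. Because a fixed
cyclic symmetry has to survive the homogenization, we count and average on the grids where he
applies the Erd\H{o}s-Rado Theorem.

There are four sections. Notation and some elementary facts are in \S1, and the results
quoted from model theory are collected in \S2. The compactness theorem, which holds in every
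NIP structure, is proved in \S3. It is applied to o-minimal structures and $q$-adic fields
in~\S4.

\bigskip

{\bf \S1.\@ Preliminaries.} We fix notation and record a few tools.

\smallskip

{\bf 1.1.\@ Conventions.} The letters $p$ and $q$ denote primes. We identify $n < \omega$
with $\{0,1,\ldots,n-1\}$. A $k$-{\bf box} is a product
$B = n_0 \times n_1 \times \cdots \times n_{k-1}$ of positive integers. A random element of a
finite set is uniformly distributed. The {\bf distance} between two probability
distributions on a finite set is the largest difference between the probabilities that they
give to an event.

\smallskip

{\bf 1.2.\@ Two Inequalities.} The first results from $k$ applications of the Cauchy-Schwarz
inequality \cite{bns}, \cite{ct}. Let $T$ be a finite nonempty set. If $s,s' \in T^k$ and
$J \subseteq k$, let $s^J$ agree with $s'$ on $J$ and with $s$ off $J$. For
$f : T^k \into \CC$, put
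$$
\square(f) = \EE_{s,s'} \prod_{J \subseteq k} {\mathcal C}^{|J|} f(s^J),
$$
where ${\mathcal C}$ is complex conjugation.

\bigskip

{\sc Lemma 1.1}: (The Box Inequality) {\em Let $f, f_0, \ldots, f_{k-1} : T^k \into \CC$,
where $|f_j| \leq 1$ and $f_j$ does not depend on the $j$-th coordinate. Then
$|\EE\, f f_0 \cdots f_{k-1}|^{2^k} \leq \square(f)$.}

\bigskip

The second is the usual consequence of Hoeffding's lemma \cite[Chap.~2]{blm}.

\bigskip

{\sc Lemma 1.2}: (The Maximal Inequality) {\em Let $B$ be a finite nonempty set and
${\mathcal F}$ a nonempty set of functions from $B$ to $\{0,1\}$. Let $\xi_t$ $(t \in B)$ be
independent random variables of mean $0$, each with values in an interval of length $1$. Then}
$$
\EE \max_{F \in {\mathcal F}} \frac{1}{|B|} \sum_{t \in B} \xi_t F(t)
\leq \sqrt{\frac{\log |{\mathcal F}|}{2|B|}} .
$$

\smallskip

{\bf 1.3.\@ Graphs.} Distinct points of $I(R)$ have distinct neighborhoods, as do distinct
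lines, so the maps in an embedding of $I(R)$ are one-to-one. The {\bf slope} of the line
$\langle \alpha,\beta \rangle$ is $\alpha$.

If $m = zm'$, then $I(\ZZ/m)$ embeds $I(\ZZ/m')$. To see this, choose integer
representatives, and send $\langle x_0,x_1 \rangle$ to $\langle x_0,zx_1 \rangle$ and
$\langle \alpha,\beta \rangle$ to $\langle z\alpha,z\beta \rangle$.

We call a graph $p$-{\bf rich} if either it embeds $I(\ZZ/p^n)$ for all $n$ (equivalently,
for infinitely many $n$), or there is an infinite field $F$ of characteristic $p$ such that it
embeds every finite induced subgraph of $I(F)$. Taking $\gamma = p^n$ shows that $H_p$ is
$p$-rich.

A {\bf Boolean combination} of the graphs $(X_i,Y_i,E_i)$, $i < r$, is a graph between
$\prod_i X_i$ and $\prod_i Y_i$ in which the adjacency of $x$ and $y$ depends only on
$\{i < r : \langle x_i,y_i \rangle \in E_i\}$.

\bigskip

{\bf 1.4.\@ Definability/Measures.} Definable sets may have parameters. A structure may have
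finitely many sorts, and then $M^d$ stands for a finite product of sorts. A map to a finite
set is definable if all its fibers are. An automorphism $\sigma$ of a structure $\NN$ acts on
definable sets and functions by acting on their parameters.

A {\bf measure} on $N^d$ is a finitely additive probability measure $\mu$ on its definable
subsets. Something holds {\bf a.e.} if it holds outside a definable set of measure $0$. We say
that $\sigma$ {\bf preserves} $\mu$ if $\mu(\sigma S) = \mu(S)$ for all definable $S$, and
that $\sigma$ is $\mu$-{\bf trivial} if $\sigma S = S$ a.e.\ for all definable $S$.

Suppose that $\mu$ is a measure on $N^{d+1}$. Its {\bf base} is the measure
$\mu^-(C) = \mu(C \times N)$ on $N^d$. If $S \subseteq N^{d+1}$, $C \subseteq N^d$ and
$z \in N^d$, then $S|C = S \cap (C \times N)$ is the part of $S$ {\bf over} $C$, and
$S_z \subseteq N$ is the fiber of $S$ at $z$.

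\bigskip

{\sc Lemma 1.3}: {\em Suppose that $\sigma$ preserves the measure $\mu$ on $N^{d+1}$ and is
$\mu^-$-trivial. Let $S \subseteq N^{d+1}$ and $C \subseteq N^d$ be definable, and suppose
that for each $z \in C$, one of $S_z$ and $(\sigma S)_z$ contains the other. Then
$S = \sigma S$ a.e.\ over $C$.}

\bigskip

{\it Proof}. For every definable $C' \subseteq N^d$, we have
$\mu(S|C') = \mu(\sigma S|\sigma C') = \mu(\sigma S|C')$. Apply this to
$C' = \{z \in C : S_z \subseteq (\sigma S)_z\}$ and to $C \setminus C'$. Each time, we get
two nested sets of equal measure. \qed

\bigskip

{\bf \S2.\@ Some Background.} Here are the results from model theory on which we rely.

A structure is {\bf NIP} if, for each formula $\psi(v,w)$, the family of sets defined by
$\psi(v,b)$, as $b$ varies, has finite VC-dimension. All o-minimal structures and all the
fields $\QQ_q$ are NIP, and Boolean combinations of formulas with this property again have it
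\cite{simon}.

\bigskip

{\sc Theorem 2.1}: (Sauer, Shelah, Vapnik-Chervonenkis; see \cite[Chap.~6]{simon})
{\em Let ${\mathcal S}$ be a family of subsets of $Z$ having finite VC-dimension.

$(1)$ The number of traces of ${\mathcal S}$ on any $n$ points is bounded by a polynomial
in $n$.

$(2)$ For all $\epsilon,\epsilon' > 0$, there is $m$ such that for every finitely supported
probability distribution $\nu$ on $Z$, the following holds with probability at least
$1-\epsilon'$: among $m$ independent samples from $\nu$, each $S \in {\mathcal S}$ has
frequency within $\epsilon$ of $\nu(S)$.}

\bigskip

As in \cite{vdd}, o-minimal structures are densely ordered without endpoints. O-minimality is
preserved by elementary equivalence \cite{kps}. We need only the following weak form of cell
decomposition.

\bigskip

{\sc Theorem 2.2}: (\cite{kps}, \cite[Chap.~3]{vdd}) {\em If $\NN$ is o-minimal, then every
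definable subset of $N^{d+1}$ is a Boolean combination of definable sets all of whose fibers
are initial segments of $N$.}

\bigskip

A field $\NN$ is $q$-{\bf adically closed} if it is elementarily equivalent to $\QQ_q$. Its
valuation ring ${\mathcal O}$ is definable without parameters, and its residue field is
$\FF_q$. We write $\ord$ for the valuation, with $\ord(0) = \infty$, and $P_n$ for the group
of nonzero $n$-th powers. The group $P_n$ has finitely many cosets, each containing a rational
number, and $1+q^e{\mathcal O} \subseteq P_n$ for some $e \geq 1$. A {\bf ball bundle} is a
set
$$
\{\langle z,x \rangle \in N^{d+1} : \ord(x - c(z)) \geq \ord(b(z))\},
$$
and a {\bf coset bundle} is a set
$$
\{\langle z,x \rangle \in N^{d+1} : x - c(z) \in \lambda P_n\},
$$
where $b,c : N^d \into N$ are definable and $0 \neq \lambda \in \QQ$. In both cases, $c$ is
the {\bf center}. The fibers of a ball bundle are balls, possibly singletons. Any two balls
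are nested or disjoint.

\bigskip

{\sc Theorem 2.3}: (\cite{denef}; see also \cite{cl}) {\em If $\NN$ is $q$-adically closed,
then every definable subset of $N^{d+1}$ is a Boolean combination of ball bundles, coset
bundles and sets $C \times N$ with $C$ definable.}

\bigskip

This follows from Denef's cell decomposition for $\QQ_q$, and it passes to $\NN$ by regarding
parameters as additional coordinates of $z$. The last result is used only in Corollary~4.6.

\bigskip

{\sc Theorem 2.4}: (\cite{cs}) {\em If $(X,Y,E)$ is definable in an o-minimal structure or in
$\QQ_q$, then there is $c > 0$ such that all finite $X' \subseteq X$ and $Y' \subseteq Y$ have
subsets $X''$ and $Y''$, with $|X''| \geq c|X'|$ and $|Y''| \geq c|Y'|$, for which
$X'' \times Y''$ is either contained in $E$ or disjoint from it.}

\bigskip

{\bf \S3.\@ Compactness/Symmetry.} Let $\delta \in R$ have additive order $p$. Vertical
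translation by $\delta$ is a symmetry of $I(R)$, but an embedding of $I(R)$ has no reason to
respect it. The next theorem shows that in the limit it does, at least on average.

\bigskip

{\sc Theorem 3.1}: {\em Let $\MM$ be an NIP structure for a countable language, and suppose
that some $p$-rich graph is definable in $\MM$. Then there are $\NN \succ \MM$, a measure
$\mu$ on some $N^d$, an automorphism $\sigma$ of $\NN$ preserving $\mu$, and a definable
$S \subseteq N^d$ such that $\mu(S) = 1/p$ and
$$
\mu(S \cap \sigma^m S) = 0 \quad \mbox{whenever } p \nmid m .
$$}

{\it Proof}. We first describe the finite pieces of incidence graphs to be used. A
$k$-{\bf frame} over a commutative ring $R$ consists of an element $\delta \in R$ of additive
order $p$, a finite nonempty $T \subseteq R$, and finite additive subgroups
$$
K_0 \supseteq K_1 \supseteq \cdots \supseteq K_k \supseteq T \cup \{\delta\}
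$$
such that $T K_{j+1} \subseteq K_j$ for $j < k$. Its {\bf defect} is the probability that, for
independent random $s,s' \in T^k$, there is no $h \in K_k$ with
$$
h \prod_{j<k}(s_j - s'_j) = \delta .
$$
The points of the frame are the elements of $K_0^2$. Its lines are the lines that have slope in
$K_1$ and pass through one of these points. A {\bf random line through} $x$ is the line through
$x$ with a random slope from $K_1$. We write $x + \delta = \langle x_0, x_1+\delta \rangle$ for
a point $x$, and $y + \delta = \langle \alpha,\beta+\delta \rangle$ for a line
$y = \langle \alpha,\beta \rangle$.

\bigskip

{\sc Lemma 3.1.0}: {\em Let $k \geq 1$ and $\rho > 0$. There is a $k$-frame of defect less
than $\rho$ over $\ZZ/p^n$ for all large $n$, and also over every infinite field of
characteristic $p$.}

\bigskip

{\it Proof}. For $R = \ZZ/p^n$, let $\delta = p^{n-1}$ and $T = K_0 = \cdots = K_k = R$. Every
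nonzero element divides $\delta$. If $\prod_j (s_j - s'_j) = 0$, then some factor is divisible
by $p^{\lceil n/k \rceil}$. So the defect is at most $kp^{-n/k}$.

For a field, let $\delta = 1$ and $|T| > k/\rho$. Let $K_k$ be generated by $T$, $1$ and the
inverses of the nonzero products $\prod_j (s_j - s'_j)$, and let $K_j$ be generated by
$K_{j+1} \cup TK_{j+1}$. These groups are finite, and the defect is at most $k/|T|$. \qed

\bigskip

Let $\Theta : M^{d_0} \times \cdots \times M^{d_{k-1}} \into C$ be definable, with $C$ finite,
and let $B$ be a $k$-box. A $\Theta$-{\bf pattern} on $B$ is a function
$$
t \mapsto \Theta\big(v_0(t), \ldots, v_{k-1}(t)\big),
$$
where each $v_j : B \into M^{d_j}$ is any function that does not depend on $t_j$. The next
lemma is a weak counting version of the composition lemma of Chernikov and Hempel \cite{ch}.
It has a short direct proof.

\bigskip

{\sc Lemma 3.1.1}: {\em For every such $\Theta$ and every $\epsilon > 0$, there is a $k$-box
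$B$ on which there are at most $\exp(\epsilon|B|)$ $\Theta$-patterns.}

\bigskip

{\it Proof}. We use induction on $k$. If $k = 1$, then all patterns are constant, so any large
$B$ works.

Let $k > 1$, and write $\Theta$ as $\Theta(w,v)$, where $v$ is the last argument. By
Theorem~2.1(1), there is $n \geq 1$ such that the set
$$
\Theta'(w_0, \ldots, w_{n-1}) =
\big\{ \langle \Theta(w_0,v), \ldots, \Theta(w_{n-1},v) \rangle : v \in M^{d_{k-1}} \big\}
$$
never has more than $\exp(\epsilon n/2)$ elements. Then $\Theta'$ is a definable map to the
power set of $C^n$. Regard it as having $k-1$ arguments, the $j$-th of which lists the $j$-th
arguments of $w_0, \ldots, w_{n-1}$. By induction, choose a $(k-1)$-box $B'$ with at most
$\exp(\epsilon|B'|/2)$ $\Theta'$-patterns, and let $B = B' \times n$.

Consider a $\Theta$-pattern $F$ on $B$, given by $v_0, \ldots, v_{k-1}$, and let
$w = \langle v_0, \ldots, v_{k-2} \rangle$. Then
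$F'(t') = \Theta'(w(t',0), \ldots, w(t',n-1))$ is a $\Theta'$-pattern on $B'$. Since $v_{k-1}$
is constant on $\{t'\} \times n$, the restriction of $F$ to that column is a member of
$F'(t')$. So the number of possible $F$ is at most
$\exp(\epsilon|B'|/2) \exp(\epsilon n|B'|/2) \leq \exp(\epsilon|B|)$. \qed

\bigskip

Next, we place random grids in a $k$-frame. Let ${\mathcal A}$ be the finite additive group of
all polynomials
$$
A(X_0, \ldots, X_{k-1}) = \sum_{J \subseteq k} c_J \prod_{j \in J} X_j,
\quad \mbox{where } c_J \in K_{|J|} .
$$
Choose $A \in {\mathcal A}$ and $b \in K_0$ independently at random. For $s \in T^k$, let
$$
x(s) = \langle\, b + s_0 + \cdots + s_{k-1},\ A(s) \,\rangle,
$$
and let $y_j(s)$ be the line through $x(s)$ whose slope is the partial derivative
$\partial_j A(s)$. These have two properties.

\begin{itemize}
\item[(G$_1$)] $y_j(s)$ does not depend on $s_j$.

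\item[(G$_2$)] For each fixed $s$, $x(s)$ is a random point of the frame and, given $x(s)$,
the lines $y_0(s), \ldots, y_{k-1}(s)$ are independent random lines through it.
\end{itemize}

\noindent Property (G$_1$) holds because $A$ is affine in $X_j$. For (G$_2$), fix the $c_J$
with $|J| \geq 2$. Then $\partial_j A(s)$ is $c_{\{j\}}$ plus a fixed element of $K_1$, so the
slopes are independent and uniform. Once the $c_{\{j\}}$ are fixed as well, $x(s)$ is
$\langle b, c_\varnothing \rangle$ plus a fixed element of $K_0^2$.

Given a $k$-box $B = n_0 \times \cdots \times n_{k-1}$, choose further independent random
elements $s_{j,i} \in T$ for $j < k$ and $i < n_j$. For $t \in B$, let
$s[t] = \langle s_{0,t_0}, \ldots, s_{k-1,t_{k-1}} \rangle$. A {\bf phase} is a function
$\pi : K_0^2 \into \ZZ/p$ such that $\pi(x+\delta) = \pi(x) + 1$ for all $x$.

\bigskip

{\sc Lemma 3.1.2}: {\em If the frame has defect $\rho$ and $\pi$ is a phase, then the
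distribution of the function $\gamma(t) = \pi(x(s[t]))$ is at distance at most
$p^{|B|} \rho^{1/2^k}$ from the uniform distribution on $(\ZZ/p)^B$.}

\bigskip

{\it Proof}. Let $\zeta$ be a primitive $p$-th root of unity. By Fourier inversion, it is
enough to show, for each nonzero $w : B \into \ZZ/p$, that
$$
\Big| \EE \prod_{t \in B} \zeta^{w(t)\gamma(t)} \Big|^{2^k} \leq \rho . \leqno{(*)}
$$
Pick $t^*$ with $w(t^*) \neq 0$, and let $f(s) = \zeta^{w(t^*)\pi(x(s))}$. The function $f$ is
determined by $A$ and $b$. Condition on $A$, on $b$, and on all $s_{j,i}$ with
$i \neq t^*_j$. What remains random is $s[t^*]$. The factor for $t^*$ in $(*)$ is
$f(s[t^*])$. If $t \neq t^*$, say $t_j \neq t^*_j$, then the factor for $t$ does not depend on
the $j$-th coordinate of $s[t^*]$. By Lemma~1.1 and Jensen's inequality, the left side of
$(*)$ is at most
$$
\EE_{A,b}\, \square(f) = \EE_{s,s'}\, \EE_{A,b} \prod_{J \subseteq k} {\mathcal C}^{|J|} f(s^J).
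$$

Fix $s,s'$ for which there is $h \in K_k$ with $h\prod_j (s_j - s'_j) = \delta$, and let
$A_0 = h \prod_j (X_j - s'_j)$. Its coefficient for $J$ is $\pm h \prod_{j \notin J} s'_j$,
which is in $K_{|J|}$, so $A_0 \in {\mathcal A}$. Also, $A_0(s) = \delta$, while
$A_0(s^J) = 0$ for $J \neq \varnothing$. Thus, replacing $A$ with $A + A_0$ multiplies the
displayed product by $\zeta^{w(t^*)} \neq 1$, and so the inner expectation is $0$. The
remaining pairs $s,s'$ have total probability $\rho$. \qed

\bigskip

Together, the last two lemmas show that a definable map, applied to random lines through a
point, has trouble telling $x$ from $x + \delta$.

\bigskip

{\sc Lemma 3.1.3}: {\em For every definable $\Theta : (M^d)^k \into C$, with $C$ finite, there
is $\rho > 0$ with the following property. Take any $k$-frame of defect less than $\rho$ and
any functions $g_0, \ldots, g_{k-1}$ from its lines to $M^d$. Let $P_x$ be the distribution of
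$\Theta(g_0(y_0), \ldots, g_{k-1}(y_{k-1}))$, where the $y_j$ are independent random lines
through $x$. Then there is a point $x$ of the frame such that the distance between $P_x$ and
$P_{x+\delta}$ is less than $1/2$.}

\bigskip

{\it Proof}. Let $\eta = 1/(7p|C|)$. Get $B$ from Lemma~3.1.1 with $\epsilon = \eta^2$, and
let $\rho$ satisfy $p^{|B|}\rho^{1/2^k} \leq \eta$.

Fix $c \in C$, and write $P(x)$ for $P_x(c)$. Let $P^*(x)$ be the maximum of $P$ on the cycle
$\{x + a\delta : a \in \ZZ/p\}$. Choose a phase $\pi$ whose zero on each cycle is at a point
where this maximum is attained. Define $\chi : \ZZ/p \into \RR$ by $\chi(0) = 1 - 1/p$ and
$\chi(a) = -1/p$ for $a \neq 0$, and let $\kappa = \EE_x\, \chi(\pi(x))P(x)$. Averaging over
each cycle gives $p\kappa = \EE_x (P^*(x) - P(x))$. Hence,
$$
\EE_x |P(x) - P(x+\delta)| \leq 2p\kappa .
$$

We estimate $\kappa$ on the random grid. Let ${\mathcal F}$ consist of the indicator functions
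of the sets $F^{-1}(c)$, where $F$ is a $\Theta$-pattern on $B$. By (G$_1$), the function
$$
t \mapsto \Theta\big(g_0(y_0(s[t])), \ldots, g_{k-1}(y_{k-1}(s[t]))\big)
$$
is always a $\Theta$-pattern. Let $F_0 \in {\mathcal F}$ be the corresponding indicator, and
let $\gamma$ be as in Lemma~3.1.2. By (G$_2$), $\EE\, \chi(\gamma(t))F_0(t) = \kappa$ for each
$t \in B$. Therefore, $\kappa \leq \EE\, \Phi(\gamma)$, where
$$
\Phi(\gamma) = \max_{F \in {\mathcal F}} \frac{1}{|B|} \sum_{t \in B} \chi(\gamma(t)) F(t) .
$$
If $\gamma$ were uniform, then Lemma~1.2 would give $\EE\, \Phi(\gamma) \leq \eta$. Since
$|\Phi| \leq 1$, Lemma~3.1.2 yields $\kappa \leq 3\eta$.

The distance between $P_x$ and $P_{x+\delta}$ is $\frac12 \sum_c |P_x(c) - P_{x+\delta}(c)|$.
Its average over $x$ is therefore at most $3p|C|\eta < 1/2$. \qed

\bigskip

We are ready for the compactness argument. Let $\varphi(u,v)$ define the edges of the given
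$p$-rich graph, with $v$ a $d$-tuple. By adjoining the parameters to $u$, we can assume that
$\varphi$ has none. Thus, for each frame over one of the rings witnessing $p$-richness, there
are maps $f$ and $g$ on its points and lines such that
$$
\MM \models \varphi(f(x),g(y)) \Longleftrightarrow x \mbox{ lies on } y .
$$

List all formulas of the form $\psi(v,w)$ as $\psi_1, \psi_2, \ldots$. For $i \geq 1$, let
$m_i$ be given by Theorem~2.1(2) for the family of all sets defined by instances of
$\psi_1, \ldots, \psi_i$, with $\epsilon = 1/i$ and $\epsilon' = 2^{-i}/(4p)$. An {\bf array}
is a family of $d$-tuples
$$
V = \langle v_{a,i,h} : a \in \ZZ/p,\ i \geq 1,\ h < m_i \rangle .
$$
Its $(a,i)$-{\bf block} is $\langle v_{a,i,h} : h < m_i \rangle$. Its {\bf shift} $V^+$ is the
array whose $(a,i)$-block is the $(a+1,i)$-block of $V$.

\bigskip

{\sc Lemma 3.1.4}: {\em In some elementary extension of $\MM$, there are a tuple $u$ and arrays
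$V, V'$ such that$:$

\begin{itemize}
\item[(A$_1$)] $V$ and $(V')^+$ satisfy the same parameter-free formulas$;$

\item[(A$_2$)] if $j \leq i$, then each set defined by an instance of $\psi_j$ has frequencies
in the $(a,i)$-blocks of $V$ and of $V'$ that differ by at most $2/i;$

\item[(A$_3$)] $\varphi(u,v_{a,i,h})$ holds iff $a = 0$.
\end{itemize}}

\bigskip

{\it Proof}. These conditions are expressed by a set of first-order formulas in $u,V,V'$. So it
suffices to satisfy finitely many of those formulas in $\MM$. They mention only the blocks with
$i \leq i_0$, for some $i_0$, and we truncate all arrays accordingly. A truncated array has
$k = p(m_1 + \cdots + m_{i_0})$ entries. Let $\Theta$ assign to it the truth values of the
finitely many formulas for which (A$_1$) is being required.

Get $\rho$ from Lemma~3.1.3. By Lemma~3.1.0, there is a $k$-frame of defect less than $\rho$
for which we have maps $f$ and $g$ as above. For a point $x$ of the frame, let $V_x$ be the
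random truncated array with entries
$$
v_{a,i,h} = g(y_{a,i,h} + a\delta),
$$
where the $y_{a,i,h}$ are independent random lines through $x$. Since $y_{a,i,h} + a\delta$ is
a random line through $x + a\delta$, the arrays $(V_x)^+$ and $V_{x+\delta}$ have the same
distribution. By Lemma~3.1.3, we can fix $x$ so that the distributions of $\Theta(V_x)$ and
$\Theta((V_x)^+)$ are at distance less than $1/2$.

Let $\nu_a$ be the distribution of $g(y)$ for a random line $y$ through $x + a\delta$. Call a
possible value of $V_x$ {\bf accurate} if, for all $a$ and $j \leq i \leq i_0$, each set $Z$
defined by an instance of $\psi_j$ has frequency within $1/i$ of $\nu_a(Z)$ in the
$(a,i)$-block. By the choice of the $m_i$, $V_x$ is accurate with probability at least $3/4$.

Let $D$ be the set of values of $\Theta$ on accurate arrays. Then $\Theta(V_x) \in D$ with
probability at least $3/4$, so $\Theta((V_x)^+) \in D$ with probability greater than $1/4$.
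Hence, there is an accurate $V'$ with $\Theta((V')^+) \in D$, and then an accurate $V$ with
$\Theta(V) = \Theta((V')^+)$. This gives the required parts of (A$_1$) and (A$_2$). Finally,
let $u = f(x)$. A line through $x + a\delta$ contains $x$ iff $a = 0$, which gives (A$_3$).
\qed

\bigskip

By (A$_1$), there are a further elementary extension $\NN$ and an automorphism $\sigma$ of
$\NN$ such that $\sigma(v_{a,i,h}) = v'_{a+1,i,h}$ for all $a,i,h$. Fix a nonprincipal
ultrafilter on the positive integers. For definable $Z \subseteq N^d$, let $\mu_a(Z)$ be the
limit along this ultrafilter of the frequency of $Z$ in the $(a,i)$-block of $V$. By (A$_2$),
we get the same limit from $V'$. Consequently,
$$
\mu_{a+1}(\sigma Z) = \mu_a(Z),
$$
so $\sigma$ preserves $\mu = \frac1p \sum_a \mu_a$. Let $S$ be defined by $\varphi(u,v)$. By
(A$_3$), $\mu_a(\sigma^m S)$ is $1$ if $a \equiv m \pmod p$ and is $0$ otherwise. This proves
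Theorem~3.1. \qed

\bigskip

{\bf \S4.\@ Incidence graphs.} To apply Theorem~3.1, we show that the automorphism it produces
cannot exist in the structures of interest. There are two lemmas for this. The first is
elementary and may well be known.

\bigskip

{\sc Lemma 4.1}: {\em Let $\NN$ be o-minimal and $\mu$ a measure on $N^d$. Every automorphism
of $\NN$ that preserves $\mu$ is $\mu$-trivial.}

\bigskip

{\it Proof}. Use induction on $d$, the case $d = 0$ being clear. If $\sigma$ preserves a measure
$\mu$ on $N^{d+1}$, then it preserves $\mu^-$, so it is $\mu^-$-trivial. By Theorem~2.2, we need
only consider sets $S$ whose fibers are initial segments. Any two initial segments are nested,
so $S = \sigma S$ a.e.\ by Lemma~1.3. \qed

\bigskip

Theorem~3.1, applied to $H_q$, shows that this fails for $q$-adically closed fields. It becomes
true once we can take $q$-th roots.

\bigskip

{\sc Lemma 4.2}: {\em Let $\NN$ be $q$-adically closed and $\mu$ a measure on $N^d$. Let $G$ be
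a group of automorphisms of $\NN$ preserving $\mu$, and suppose that each element of $G$ is the
$q$-th power of an element of $G$. Then each $\sigma \in G$ is $\mu$-trivial.}

\bigskip

{\it Proof}. Again use induction on $d$. So let $\mu$ be a measure on $N^{d+1}$, and assume that
every element of $G$ is $\mu^-$-trivial. By Theorem~2.3, there are two kinds of sets to
consider.

\smallskip

{\em Ball bundles.} Let $W$ be a ball bundle with center $c$. For $\tau \in G$, let
$$
D(\tau) = \{z \in N^d : W_z \cap (\tau W)_z \neq \varnothing\} .
$$
By Lemma~1.3, $W = \tau W$ a.e.\ over $D(\tau)$. Since $\tau D(\tau) = D(\tau)$ a.e., it follows
for each $j \geq 1$ that
$$
W = \tau^j W \mbox{ a.e.\ over } D(\tau) . \leqno{(**)}
$$

{\it Claim}: {\em If $\tau \in G$, $r \geq 1$ and $q \nmid r$, then
$D(\tau^r) \subseteq D(\tau)$ a.e.}

\smallskip

For $z \in N^d$, write $W_j = (\tau^j W)_z$, $c_j = (\tau^j c)(z)$ and
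$e_j = c_{j+1} - c_j$. Consider these conditions on $z$:
$$
W_j \cap W_{j+1} \neq \varnothing, \qquad e_j = 0, \qquad e_j \in \lambda P_{q-1},
$$
$$
\ord(e_j) < \ord(e_{j+1}), \qquad \ord(e_j) = \ord(e_{j+1}),
$$
where $\lambda$ runs through rational representatives of the cosets of $P_{q-1}$. The set
defined by any one of them is the image under $\tau^j$ of the corresponding set for $j = 0$.
So, for a.e.\ $z$, their truth values are the same for all $j \leq r$. Fix such a $z$ in
$D(\tau^r)$.

If $e_0 = 0$, then $z \in D(\tau)$. Otherwise, no $e_j$ is $0$, and their valuations are either
strictly monotone or constant. If they are constant, then each $e_j/e_0$ is a unit and a
$(q-1)$-st power, so its residue is $1$. Then $(e_0 + \cdots + e_{r-1})/e_0$ has residue
$r \neq 0$. In all cases,
$$
\ord(c_r - c_0) = \min_{j<r} \ord(e_j),
$$
so a ball containing $c_0$ and $c_r$ contains all of $c_0, \ldots, c_r$. The larger of $W_0$ and
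$W_r$ is such a ball. Hence, either $W_0$ meets $W_1$ or $W_r$ meets $W_{r-1}$. Either way,
$z \in D(\tau)$, and the claim is proved.

\smallskip

Now let $\sigma \in G$ and $Z = W \setminus \sigma W$. Given $n$, choose $\tau \in G$ with
$\tau^{q^n} = \sigma$. Suppose that $1 \leq m \leq q^n$, and write $m = q^i r$ with
$q \nmid r$. By the claim, $D(\tau^m) \subseteq D(\tau^{q^i})$ a.e. Since $\sigma$ is a power of
$\tau^{q^i}$, it follows from $(**)$ that the part of $Z$ over $D(\tau^m)$ has measure $0$. That
part includes $Z \cap \tau^m Z$. Therefore, $Z, \tau Z, \ldots, \tau^{q^n} Z$ are pairwise
disjoint a.e., and $\mu(Z) \leq q^{-n}$. As $n$ is arbitrary, $\mu(Z) = 0$. Since $W$ and
$\sigma W$ have the same measure, they are equal a.e.

\smallskip

{\em Coset bundles.} Fix $n$, a center $c$ and $\sigma \in G$. Let $[y] = yP_n$, and choose
$e \geq 1$ with $1 + q^e{\mathcal O} \subseteq P_n$. Write $c_j = (\sigma^j c)(z)$. It is enough
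to show that $[x - c_0] = [x - c_1]$ for a.e.\ $\langle z,x \rangle$. This is clear where
$c_0 = c_1$. Elsewhere, let
$$
w = \frac{x - c_0}{c_1 - c_0} .
$$

First suppose that $-e < \ord(w) < e$. This condition says that $w$ is in one of finitely many
balls $U = \lambda(1 + q^e{\mathcal O})$, with $0 \neq \lambda \in \QQ$. For each such $U$, the
set where $w \in U$ is the part of a ball bundle over $\{z : c_0 \neq c_1\}$. So it agrees a.e.\
with its image under $\sigma$, which is the set where $c_1 \neq c_2$ and
$(x - c_1)/(c_2 - c_1) \in U$. Also, $[c_1 - c_0] = [c_2 - c_1]$ a.e., since $\sigma$ is
$\mu^-$-trivial. Thus, a.e.\ on this set,
$$
[x - c_0] = [\lambda(c_1 - c_0)] = [\lambda(c_2 - c_1)] = [x - c_1] .
$$

If $\ord(w) \leq -e$, then $(x - c_1)/(x - c_0) = 1 - 1/w \in P_n$, as required. Finally, if
$\ord(w) \geq e$, then $(x - c_1)/(c_0 - c_1) = 1 - w$ is a unit, and the first case applies with
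$\sigma^{-1}$ and $\sigma c$ in place of $\sigma$ and $c$. \qed

\bigskip

{\sc Corollary 4.3}: {\em Let $H$ be a Boolean combination of finitely many graphs, each
definable either in an o-minimal structure or in a $q$-adically closed field for some
$q \neq p$. Then $H$ is not $p$-rich. In particular, $H$ embeds $I(\ZZ/p^n)$ for only finitely
many $n$.}

\bigskip

{\it Proof}. By taking reducts, we can assume that the structures involved have countable
languages. Let $\MM$ have these structures as its sorts, with no relations between different
sorts. Each formula is equivalent to a Boolean combination of formulas about single sorts, so
$\MM$ is NIP. The graph $H$ is definable in $\MM$. Suppose that it is $p$-rich, and let
$\NN,\mu,\sigma,S$ be as in Theorem~3.1.

Let $Q$ be the product of the primes $q$ involved ($Q = 1$ if there are none), so $p \nmid Q$.
Let $\NN^*$ be the ultrapower of $\NN$ by a nonprincipal ultrafilter ${\mathcal U}$ on $\omega$.
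If $Z$ is defined in $\NN^*$ by $\psi(v,b)$, and $b$ is represented by
$\langle b_i : i < \omega \rangle$, let $\mu^*(Z)$ be the ${\mathcal U}$-limit of the
$\mu$-measures of the sets defined by $\psi(v,b_i)$. By {\L}o\'s's Theorem, $\mu^*$ is a well
defined measure. For $j < \omega$, let $\tau_j$ be the automorphism of $\NN^*$ that acts as
$\sigma^{Q^{i-j}}$ on the $i$-th factor for all $i \geq j$. Each $\tau_j$ preserves $\mu^*$, and
$\tau_{j+1}^Q = \tau_j$. So, in the group generated by the $\tau_j$, every element is a $Q$-th
power.

Apply Lemma~4.1 or Lemma~4.2 to the projection of $\mu^*$ on the coordinates of each sort. Every
definable set is a Boolean combination of sets that depend on the coordinates of just one sort,
so $\tau_0$ is $\mu^*$-trivial. But if $S^*$ is the ultrapower of $S$, then $\mu^*(S^*) = 1/p$ and
$$
\mu^*(S^* \cap \tau_0 S^*) = \lim_{i \to {\mathcal U}} \mu(S \cap \sigma^{Q^i} S) = 0 .
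$$
This is a contradiction. \qed

\bigskip

We can now return to the problem stated in the introduction.

\bigskip

{\sc Definition 4.4}: (\cite{w0}, \cite{w1}) A structure $\MM$ {\bf locally trace defines} a
structure with universe $L$ if, for every definable $X \subseteq L^n$, there are functions
$f_0, \ldots, f_{m-1} : L \into M$, indices $i_0, \ldots, i_{m-1} < n$ and a definable
$Y \subseteq M^m$ such that
$$
X = \{a \in L^n : \langle f_0(a_{i_0}), \ldots, f_{m-1}(a_{i_{m-1}}) \rangle \in Y\} .
$$
It {\bf trace defines} that structure if one finite set of functions serves for all $X$.

\bigskip

{\sc Corollary 4.5}: {\em Let $L$ be a finite extension of $\QQ_p$. No o-minimal structure
locally trace defines $L$. Neither does any field elementarily equivalent to a finite extension
of $\QQ_q$, where $q \neq p$.}

\bigskip

{\it Proof}. The valuation of $L$ is definable, so the inequality defining $H_p$ defines a
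$p$-rich graph in $L$. If $\MM$ locally trace defines $L$, then some graph definable in $\MM$
embeds this one and so is $p$-rich. By Corollary~4.3, $\MM$ is not o-minimal.

Suppose that $\MM \equiv K$, where $K$ is a finite extension of $\QQ_q$. As in \S3, we can take
the $p$-rich graph to be defined without parameters. That it embeds a given finite graph is a
first-order sentence, so the same definition gives a $p$-rich graph in $K$. But $K$ is definable
in $\QQ_q$, which contradicts Corollary~4.3. \qed

\bigskip

Corollary~4.3 and the known result for prime fields together settle all moduli.

\bigskip

{\sc Corollary 4.6}: {\em A graph definable in an o-minimal structure embeds $I(\ZZ/m)$ for only
finitely many $m$. A graph definable in $\QQ_q$ does so for only finitely many $m$ prime to $q$.}

\bigskip

{\it Proof}. By \S1.3, the set of such $m$ is closed under divisors. By Corollary~4.3, it contains
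only finitely many powers of each prime. It remains to bound the primes $p$ in it, and for this we
repeat the argument of \cite{cs}.

Let $c$ be as in Theorem~2.4, and suppose that $p > c^{-2}$. There are a set $X''$ of points and a
set $Y''$ of lines of $I(\ZZ/p)$, each of size at least $cp^2 > 1$, with either all or none of the
possible incidences. Two points have at most one common line, so there are none. Let $\xi$ be the
number of points of $X''$ on a random line. The events that two distinct points lie on this line
are either independent or disjoint, so the variance of $\xi$ is at most $\EE\,\xi$. Also,
$\EE\,\xi \geq cp$. By Chebyshev's inequality, $c \leq \Pr(\xi = 0) \leq 1/(cp)$, a contradiction.
\qed

\bigskip

{\sc Corollary 4.7}: {\em For a field $F$, these three conditions are equivalent$:$

$(1)$ $F$ is finite or has characteristic $0;$

$(2)$ some semialgebraic graph embeds all finite induced subgraphs of $I(F);$

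$(3)$ some graph definable in an o-minimal structure does so.}

\bigskip

{\it Proof}. Finite graphs are semialgebraic, and each finitely generated field of characteristic
$0$ is isomorphic to a subfield of $\CC$. So $(1)$ implies $(2)$, which obviously implies $(3)$.
Corollary~4.3 shows that $(3)$ implies $(1)$. \qed

\bigskip

The {\bf sign-rank} of a finite graph $(X,Y,E)$ is the least rank of a real $X \times Y$ matrix
that is positive on $E$ and negative elsewhere.

\bigskip

{\sc Corollary 4.8}: {\em For each $r$, there are only finitely many $m$ for which the edge set of
$I(\ZZ/m)$ is a Boolean combination of the edge sets of $r$ graphs of sign-rank at most $r$. In
particular, the sign-rank of $I(\ZZ/m)$ tends to infinity with $m$.}

\bigskip

{\it Proof}. Every finite graph of sign-rank at most $r$ is embedded by the graph
$x \cdot y > 0$ on $\RR^r \times \RR^r$. There are finitely many Boolean combinations of $r$ copies
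of this graph, and Corollary~4.6 applies to each of them. \qed

\bigskip

{\sc Remark}: Given $p$ and a semialgebraic graph defined over $\QQ$, the least $n$ for which it
fails to embed $I(\ZZ/p^n)$ can be computed. Test $n = 1,2,\ldots$ with Tarski's decision
procedure; Corollary~4.3 guarantees that the search stops.

\bigskip

Because it uses compactness, our proof gives no explicit rate of growth in Corollary~4.8. This
leaves a quantitative question.

\bigskip

{\sc Question 4.9}: Is there $\epsilon > 0$ such that the sign-rank of $I(\ZZ/2^n)$ is at least
$n^\epsilon$ for all $n$?

\bigskip

\begin{thebibliography}{99}

\bibitem{apprs} N. Alon, J. Pach, R. Pinchasi, R. Radoi\v{c}i\'c and M. Sharir, Crossing patterns
of semi-algebraic sets, J. Combin. Theory Ser. A {\bf 111} (2005), 310--326.

\bibitem{bns} L. Babai, N. Nisan and M. Szegedy, Multiparty protocols, pseudorandom generators for
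logspace, and time-space trade-offs, J. Comput. System Sci. {\bf 45} (1992), 204--232.

\bibitem{basu} S. Basu, Combinatorial complexity in o-minimal geometry, Proc. London Math. Soc.
{\bf 100} (2010), 405--428.

\bibitem{bm} M. Bays and J.-F. Martin, Incidence bounds in positive characteristic via valuations
and distality, Ann. H. Lebesgue {\bf 6} (2023), 627--641.

\bibitem{blm} S. Boucheron, G. Lugosi and P. Massart, {\em Concentration Inequalities}, Oxford
University Press, 2013.

\bibitem{ch} A. Chernikov and N. Hempel, On $n$-dependent groups and fields II, Forum Math. Sigma
{\bf 9} (2021), e38; and III, Multilinear forms and beyond, preprint, 2024.

\bibitem{cs} A. Chernikov and S. Starchenko, Regularity lemma for distal structures, J. Eur. Math.
Soc. {\bf 20} (2018), 2437--2466.

\bibitem{ct} F. R. K. Chung and P. Tetali, Communication complexity and quasi randomness, SIAM J.
Discrete Math. {\bf 6} (1993), 110--123.

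\bibitem{cl} R. Cluckers, Classification of semi-algebraic $p$-adic sets up to semi-algebraic
bijection, J. Reine Angew. Math. {\bf 540} (2001), 105--114.

\bibitem{denef} J. Denef, $p$-adic semi-algebraic sets and cell decomposition, J. Reine Angew.
Math. {\bf 369} (1986), 154--166.

\bibitem{vdd} L. van den Dries, {\em Tame Topology and O-minimal Structures}, Cambridge University
Press, 1998.

\bibitem{hh} H. Hatami and P. Hatami, Structure in communication complexity and constant-cost
complexity classes, arXiv:2401.14623 (version of July 2026).

\bibitem{hhptz} H. Hatami, P. Hatami, W. Pires, R. Tao and R. Zhao, Lower bound methods for
sign-rank and their limitations, APPROX/RANDOM 2022, LIPIcs {\bf 245}, 22:1--22:24.

\bibitem{kps} J. Knight, A. Pillay and C. Steinhorn, Definable sets in ordered structures II,
Trans. Amer. Math. Soc. {\bf 295} (1986), 593--605.

\bibitem{sch} J. H. Schmerl, Deciding the chromatic numbers of algebraic hypergraphs, arXiv
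preprint, July 2016.

\bibitem{simon} P. Simon, {\em A Guide to NIP Theories}, Lecture Notes in Logic {\bf 44},
Cambridge University Press, 2015.

\bibitem{w0} E. Walsberg, Notes on trace equivalence, arXiv:2101.12194.

\bibitem{w1} E. Walsberg, Trace definability I: preservation and characterizations,
arXiv:2504.05566.

\bibitem{w2} E. Walsberg, Trace definability II: model-theoretic linearity, arXiv:2605.12323; and
III: Infinite dimensional space over a model of $T$, arXiv:2605.12337.

\end{thebibliography}

\end{document}
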